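\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}

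\title{Extremal Peisert-type graphs: classification, enumeration and a sporadic example}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Erd\H{o}s-Ko-Rado theorem, Peisert-type graph, maximum clique, linear set, Dickson matrix, elliptic curve}
\subjclass[2020]{05C25, 51E20, 11T30, 05C60, 11G20}

\begin{document}

\begin{abstract}
A Peisert-type graph of order $q^2$ is extremal if it has a non-canonical maximum clique and has as few edges as possible subject to this. Goryainov and Yip found the valency of extremal graphs and showed that they are unique when $q$ is a prime, a square or a cube. For every other $q$, we determine their maximum cliques and show that uniqueness fails. We classify and count the extremal graphs unless $q=2^n$ with $n\geq 11$ prime. In this range they are all induced by pairs of geometric progressions, with exactly one exception up to isomorphism: a graph on $2^{14}$ vertices which comes from the elliptic curve with five points over $\F_2$.
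\end{abstract}

\maketitle

\section{Introduction}

In this paper, $q$ is a power of a prime $p$. We identify $\F_{q^2}$ with $\F_q^2$, and we call the points of $\PG(1,q)$ \emph{directions}. When $q\neq p$, we write $q=r^n$, where $\F_r$ is the largest proper subfield of $\F_q$. Thus $n$ is a prime, and it is odd precisely when $q$ is not a square.

\begin{definition}[Peisert-type graphs]
Let $D$ be a set of $m\leq q$ directions. The graph $X(D)$ has vertex set $\F_q^2$, and distinct vertices $u,v$ are adjacent if $\langle u-v\rangle\in D$. It is called a Peisert-type graph of type $(m,q)$.
\end{definition}

The clique number of $X(D)$ is $q$, and the affine lines with direction in $D$ are its \emph{canonical cliques}. Any other clique of size $q$ is called \emph{non-canonical}. A graph with no non-canonical clique has the \emph{strict-EKR property}. Blokhuis \cite{B84} proved this property for Paley graphs of square order, and Asgarli, Goryainov, Lin, and Yip \cite{AGLY} constructed infinitely many Peisert-type graphs without it. Goryainov and Yip \cite{GY} call a graph without the strict-EKR property \emph{extremal} if $m$ is as small as possible for the given $q$. They showed that the extremal graph is unique up to isomorphism when $q$ is an odd prime, and they proved the following.

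\begin{theorem}[{\cite[Theorems 1.3--1.5]{GY}}]\label{thm:GY}
Let $q=r^n$. Every extremal graph has type $(r^{n-1}+1,q)$. If $n\in\{2,3\}$, then all extremal graphs are isomorphic, and each has $(q-1)/(r-1)$ non-canonical cliques containing $0$. There are $r(r^2+1)$ of these graphs if $n=2$, and $r(r^6-1)/(r-1)$ if $n=3$.
\end{theorem}

For $n\geq5$ they determined only the type, and they found two non-isomorphic extremal graphs for $q=32$. Our aim is to describe the extremal graphs and their cliques for $n\geq 5$. The first main result covers every odd $n$.

\begin{theorem}\label{thm:cliques}
Let $q=r^n$ with $n\geq3$, and let $X$ be an extremal graph.
\begin{itemize}
\item $X$ has exactly $(q-1)/(r-1)$ non-canonical cliques containing $0$, and they are the scalar multiples of any one of them.
\item Every isomorphism between extremal graphs that fixes $0$ is semilinear.
\item $X$ has a maximal clique which is not maximum.
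\end{itemize}
Moreover, for $q\geq3$, the extremal graph is unique up to isomorphism if and only if $q$ is a prime, a square or a cube.
\end{theorem}

For an $\F_r$-subspace $U$ of $\F_q^2$, put $D(U)=\{\langle u\rangle: u\in U\setminus\{0\}\}$ and $X_U=X(D(U))$. Sets of the form $D(U)$ are known as \emph{linear sets}. For $\lambda\in\F_q\setminus\F_r$ and $1\leq t\leq (n-1)/2$, let
$$
V_t(\lambda)=\langle 1,\lambda,\ldots,\lambda^{t-1}\rangle_{\F_r},\qquad U(t,\lambda)=V_t(\lambda)\times V_{n-t}(\lambda).
$$
Extending examples of Lunardon and Polverino \cite{LP}, Jena and Van de Voorde \cite[Theorem 2.7]{JV} showed that $|D(U(t,\lambda))|=r^{n-1}+1$. We say that $U$ and $X_U$ are of \emph{polynomial type} if $U=gU(t,\lambda)$ for some $g\in\GL(2,q)$. Jena and Van de Voorde studied linear sets of minimum size and rank at most $5$, and asked whether their construction gives all linear sets of minimum size. Napolitano, Polverino, Santonastaso, and Zullo \cite{NPSZ} found other examples in extensions of composite degree. For prime degree, they obtained classification results when two points have complementary weights. Our second main result needs no hypothesis on weights.

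\begin{theorem}\label{thm:class}
Let $q=r^n$ with $n\geq3$. There are exactly
$$
\frac{q^2-1}{r-1}\left(r+\frac{(q-r)(q-r^3)}{r(r^2-1)^2}\right)
$$
distinct extremal graphs of polynomial type. They fall into $1+\frac{n-3}{2}\nu$ isomorphism classes, where $\nu$ is the number of orbits on $\F_q\setminus\F_r$ of the group generated by $\PGL(2,r)$ and $\Aut\F_q$. If $r\geq3$ or $n\leq5$, then every extremal graph is of polynomial type.
\end{theorem}

For instance, there are two extremal graphs up to isomorphism for $q=32$, and three for $q=243$. It is natural to expect that the last statement of Theorem~\ref{thm:class} holds for all $q$. Our third main result shows that it fails in the first remaining case, and settles that case completely.

\begin{theorem}\label{thm:128}
Let $q=128$. Up to isomorphism, there are exactly eight extremal graphs. Seven are of polynomial type and one, denoted by $X^*$, is not. The following statements hold:
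\begin{itemize}
\item Exactly $7(q^3-q)$ distinct extremal graphs are isomorphic to $X^*$.
\item A non-canonical clique of $X^*$ containing $0$ meets $5$, $16$ and $44$ of the canonical cliques containing $0$ in $8$, $4$ and $2$ vertices, respectively.
\item The automorphisms of $X^*$ are the maps $v\mapsto cv+v_0$ with $c\in\F_q^*$ and $v_0\in\F_q^2$.
\end{itemize}
\end{theorem}

The graph $X^*$ is given explicitly in Example~\ref{ex:128}. Its direction set is a linear set of rank $7$ and minimum size in $\PG(1,2^7)$ which does not arise from the construction in \cite{JV}. To our knowledge, it is the first such example of rank $n$ in $\PG(1,r^n)$ with $n$ prime. We have not been able to classify the extremal graphs for $q=2^n$ with $n\geq11$ prime; see Section~\ref{sec:problem}.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} collects background material. In Section~\ref{sec:dickson}, we show that non-canonical cliques are described by symmetric Dickson matrices. Theorems~\ref{thm:cliques}, \ref{thm:class} and \ref{thm:128} are proved at the ends of Sections~\ref{sec:cliques}, \ref{sec:poly} and \ref{sec:sporadic}, respectively. Section~\ref{sec:problem} discusses the open case.

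\section{Preliminaries}\label{sec:prelim}

From now on, $n$ is an odd prime. We write $\Tr$ for the trace from $\F_q$ to $\F_r$. Put $[k]=(r^k-1)/(r-1)$ for $k\geq1$, and $[k]=0$ for $k\leq0$.

\subsection{Directions and weights}

The next lemma is due to Blokhuis, Ball, Brouwer, Storme, and Sz\H{o}nyi \cite{BBBSS} and Ball \cite{B03}, except for the case $N=q/2+1$, which was recently settled by Sziklai.

\begin{lemma}[{\cite[Theorem 1]{Sz}}]\label{lem:dir}
Let $U\subset\F_q^2$ be a set of $q$ points containing $0$ and determining $N$ directions, where $1<N<(q+3)/2$. Then $U$ is an $\F_s$-subspace for some proper subfield $\F_s$ of $\F_q$, and $N\geq q/s+1$.
\end{lemma}

Call $U\subset \F_q^2$ an \emph{extremal subspace} if it is an $n$-dimensional $\F_r$-subspace with $|D(U)|=r^{n-1}+1$. By Lemma~\ref{lem:dir}, the extremal graphs are the graphs $X_U$ with $U$ extremal. The non-canonical cliques of $X_U$ containing $0$ are the extremal subspaces $U'$ with $D(U')=D(U)$.

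Let $U$ be an $n$-dimensional $\F_r$-subspace. The \emph{weight} of a direction $P$ is $w(P)=\dim_{\F_r}(U\cap P)$. Let $N_i$ be the number of directions of weight at least $i$, and let
$$
e_i=\sum_{P}[w(P)-i].
$$
Then $e_0=[n]$ and $e_i=N_{i+1}+re_{i+1}$. In particular, $e_1=[n-2]$ if $U$ is extremal.

\begin{lemma}\label{lem:kron}
An extremal subspace $U$ is of polynomial type if some direction has weight $n-1$, or if $\dim(U\cap\lambda^{-1}U)\geq n-2$ for some $\lambda\in\F_q\setminus\F_r$.
\end{lemma}

\begin{proof}
In the first case $U=\F_rv_1+Hv_2$, where $H$ is a hyperplane of $\F_q$. Every hyperplane is a scalar multiple of $V_{n-1}(\lambda)$, so $U$ is of polynomial type with $t=1$.

In the second case we use Kronecker's argument for matrix pencils. Put
\begin{equation}\label{eq:Ui}
U_i=\{u: u,\lambda u,\ldots,\lambda^iu\in U\}.
\end{equation}
Then $U_{n-1}=0$, as $U$ is not a line. Multiplication by $\lambda$ induces injections $U_i/U_{i+1}\to U_{i-1}/U_i$. Choose bases of these quotients for decreasing $i$, each extending the image of the previous one. This gives a basis of $U$ consisting of $\dim U/U_1\leq2$ progressions $v,\lambda v,\lambda^2v,\ldots$. Since $U$ spans $\F_q^2$, there are exactly two, and their initial vectors are independent over $\F_q$.
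\end{proof}

\subsection{Some linear algebra}

We index coordinates by $\Z_n=\{0,\ldots,n-1\}$. For $x\in\F_q$, put $x_i=x^{r^i}$ and $\vec x=(x_i)_{i\in\Z_n}$. For an $\F_r$-subspace $S$ of $\F_q$, let $\vec S$ be the $\F_q$-span of $\{\vec x:x\in S\}$. The following is the non-vanishing of the Moore determinant, applied to the generators $x\mapsto x^{r^d}$ of the Galois group.

\begin{lemma}\label{lem:moore}
If $\dim S=w$, then $\vec S$ projects bijectively onto any $w$ coordinates that form an arithmetic progression in $\Z_n$.
\end{lemma}

For a matrix $M$, let $M_{R,C}$ be the submatrix with rows $R$ and columns $C$. Let $M[R,C]$ be the minor obtained by \emph{deleting} the rows $R$ and the columns $C$. Suppose that $M$ is symmetric of corank $w$, and let the columns of $K$ be a basis of its kernel. The $w$-th adjugate of $M$ has rank one, so there is $\theta\neq0$ such that
\begin{equation}\label{eq:adj}
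M[R,C]=(-1)^{\sum R+\sum C}\,\theta\,\det K_R\,\det K_C\qquad\text{whenever }|R|=|C|=w.
\end{equation}
Here $K_R$ consists of the rows of $K$ indexed by $R$.

\section{Dickson matrices of non-canonical cliques}\label{sec:dickson}

\subsection{Minors of the Dickson matrix}

Let $U$ be an extremal subspace. After a change of coordinates, $U$ is the graph of a map $f(x)=\sum_{i\in\Z_n}a_ix^{r^i}$. Its \emph{Dickson matrix} is $A=(a_{j-i}^{r^i})_{i,j\in\Z_n}$, so that $A\vec x=\overrightarrow{f(x)}$. Let $y_0,\ldots,y_{n-1}$ be indeterminates, and put
$$
M=\diag(y_0,\ldots,y_{n-1})-A,\qquad F=\det M,\qquad G=M^{-1}.
$$
Write $w(m)$ for the weight of $\langle(1,m)\rangle$, and $S_m$ for the kernel of $x\mapsto f(x)-mx$. Then $M(\vec m)$ has kernel $\vec S_m$, of dimension $w(m)$. With $\partial_k=\partial/\partial y_k$, we have
\begin{equation}\label{eq:der}
\partial_kG_{ij}=-G_{ik}G_{kj}.
\end{equation}
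Let $\sigma$ be the automorphism of $\F_q(y_0,\ldots,y_{n-1})$ which raises constants to the $r$-th power and sends $y_i$ to $y_{i+1}$. It fixes $F$ and sends $G_{ij}$ to $G_{i+1,j+1}$.

For a polynomial $h$ in the $y_i$, put $\bar h(Y)=h(Y,Y^r,\ldots,Y^{r^{n-1}})$. The map $h\mapsto\bar h$ is injective on polynomials of degree less than $r$ in each variable. If $R,C$ are disjoint $k$-sets, then $M[R,C]=\pm F\det G_{C,R}$ by Jacobi's identity. This minor involves only the $y_j$ with $j\notin R\cup C$, and it has degree at most one in each. In particular,
\begin{equation}\label{eq:deg}
\deg\overline{M[R,C]}\leq[n-2k]\qquad\text{if }R\cup C=\{n-2k,\ldots,n-1\}.
\end{equation}

We compare these degrees with numbers of roots, as in the R\'edei polynomial method of \cite{B03,BBBSS,DV}. Put $E_k=\prod_{m\in\F_q}(Y-m)^{[w(m)-k]}$, a polynomial of degree $e_k$.

\begin{lemma}\label{lem:div}
If $|R|=|C|=k$, then $E_k$ divides $\overline{M[R,C]}$. Moreover, $\bar F=E_0$.
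\end{lemma}

\begin{proof}
Write $\bar M=M(\vec m)+\diag\big((Y-m)^{r^j}\big)$ and expand the minor by multilinearity in the rows. A nonzero term takes at most $n-w(m)$ rows from $M(\vec m)$, and hence at least $w(m)-k$ rows from the diagonal matrix. It is therefore divisible by $(Y-m)^{[w(m)-k]}$. Finally, $\bar F$ and $E_0$ are both monic of degree $[n]$.
\end{proof}

For $J\subset\Z_n$, let $\kappa(J)=\rk A_{J,J^c}$. This is the \emph{cut-rank} function of Oum and Seymour \cite{OS}. Here it is invariant under translation. The first part of the next lemma is an analogue of the linking theorem for cut-rank in \cite{O}.

\begin{lemma}\label{lem:link}
{\rm (1)} If $R,C$ are disjoint, then $\kappa(J)=\rk G_{R,C}$ for some $J\supset R$ disjoint from $C$.\\
{\rm (2)} We have $\kappa(J)\geq1$ for $\emptyset\neq J\neq\Z_n$, and all entries of $G$ are nonzero.
\end{lemma}

\begin{proof}
(1) Let $e\notin R\cup C$. Replacing $y_e$ by $y_e+z$, with $z$ a new indeterminate, preserves ranks. It changes $G_{R,C}$ into
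$$
G_{R,C}-\frac{z}{1+zG_{ee}}\,G_{R,e}G_{e,C}.
$$
Hence $G_{R,e}$ lies in the column space of $G_{R,C}$, or $G_{e,C}$ lies in its row space; otherwise the rank would increase. So $e$ can be added to $C$ or to $R$ without changing the rank. Repeating this, we reach a partition $(J,J^c)$. Finally, $M_{J,J}G_{J,J^c}=A_{J,J^c}G_{J^c,J^c}$ and both square blocks are invertible, so $\rk G_{J,J^c}=\kappa(J)$.

(2) As $U$ is not a line, $a_d\neq0$ for some $d\neq0$. If $\kappa(J)=0$, then $J+d=J$, so $J$ is empty or $\Z_n$. By (1), the off-diagonal entries of $G$ are nonzero. The diagonal ones are nonzero because principal minors of $M$ are monic.
\end{proof}

\subsection{Lagrangian subspaces}

We call an $n$-dimensional $\F_r$-subspace of $\F_q^2$ \emph{Lagrangian} if the symplectic form $\Tr\det(u,u')$ vanishes on it. This property is preserved by $\SL(2,q)$. The graph of $f$ is Lagrangian if and only if $A$ is symmetric.

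\begin{proposition}\label{prop:sym}
Every extremal subspace has a Lagrangian scalar multiple.
\end{proposition}

\begin{proof}
We may use an element of $\SL(2,q)$ to make $U$ a graph. Consider the minors $M[\{n-2\},\{n-1\}]$ and $M[\{n-1\},\{n-2\}]$. By \eqref{eq:deg} and Lemmas~\ref{lem:div} and \ref{lem:link}, their specializations are nonzero multiples of $E_1$ of degree at most $[n-2]=\deg E_1$. So the two minors are proportional. Applying $\sigma$, we find $\theta\in\F_q^*$ with $G_{j,j+1}=\theta_jG_{j+1,j}$ for all $j$, where $\theta_j=\theta^{r^j}$. Differentiating with respect to $y_i$ gives
$$
\frac{G_{i,j+1}}{G_{j+1,i}}=\theta_j\,\frac{G_{ij}}{G_{ji}}\qquad\text{for all }i,j.
$$
Going once around $\Z_n$ shows that $\theta$ has norm $1$, so $\theta=b^{r-1}$ for some $b\in\F_q^*$. Since $n$ is odd, we can multiply $b$ by an element of $\F_r^*$ to get $b=c^2$. Now $G_{ij}/G_{ji}=c_j^2/c_i^2$. Hence $\diag(\vec c)\,G\diag(\vec c)^{-1}$ is symmetric, and so is $\diag(\vec c)\,A\diag(\vec c)^{-1}$. The latter is the Dickson matrix of $cU$.
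\end{proof}

For $w\geq1$, put $\tau(w)=(r^{2\lceil w/2\rceil-2}-1)/(r^2-1)$. Thus $\tau(1)=\tau(2)=0$, $\tau(3)=\tau(4)=1$, and $\tau(w)\leq[w-2]$ in general.

\begin{lemma}\label{lem:lag}
Let $U$ be any Lagrangian subspace. Then $\dim(U\cap\lambda^{-1}U)$ is odd for every $\lambda\in\F_q^*$, and
\begin{equation}\label{eq:gauss}
|D(U)|+r^2\sum_{P\in D(U)}\tau(w(P))=\frac{r^{n+1}-1}{r^2-1}.
\end{equation}
\end{lemma}

\begin{proof}
The space $U\cap\lambda^{-1}U$ is the radical of the alternating form $\Tr(\lambda\det(u,u'))$ on $U$. This gives the first statement, as $n$ is odd.

Since $|D(U)|\leq[n]\leq q$, we may assume that $U$ is the graph of a self-adjoint map $f$. Extend $f$ to an $\F_{r^2}$-linear map on $\F_{q^2}=\F_q\otimes_{\F_r}\F_{r^2}$. For $m\in\F_q$,
$$
H_m(x)=\Tr_{\F_{q^2}/\F_{r^2}}\big(x^qf(x)\big)-\Tr(mx^{q+1})
$$
is a Hermitian form over $\F_{r^2}$ of rank $n-w(m)$. Let $\psi$ be a nontrivial additive character of $\F_r$. We have $\sum_{z\in\F_{r^2}}\psi(z^{r+1})=-r$, so diagonalizing $H_m$ gives $\sum_x\psi(H_m(x))=(-r)^{n+w(m)}$. When we sum over $m$, only $x=0$ contributes. Thus $\sum_m(-r)^{w(m)}=-1$, and so
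$$
\sum_{P}\big((-r)^{w(P)}-1\big)=-(q+1),\qquad \sum_P\big(r^{w(P)}-1\big)=q-1,
$$
where the second identity is $e_0=[n]$. Since $2r^{2\lceil w/2\rceil}=(r+1)r^w-(r-1)(-r)^w$, it follows that $\sum_P(r^{2\lceil w(P)/2\rceil}-1)=rq-1$. Dividing by $r^2-1$ gives \eqref{eq:gauss}.
\end{proof}

For an extremal subspace, Proposition~\ref{prop:sym} and \eqref{eq:gauss} give
\begin{equation}\label{eq:tau}
e_2\geq\sum_{P\in D(U)}\tau(w(P))=\frac{r^{n-3}-1}{r^2-1}.
\end{equation}

\section{Maximum cliques and isomorphisms}\label{sec:cliques}

The next proposition was proved for $U(1,\lambda)$ by Csajb\'ok, Marino, and Polverino \cite{CMP}. Our proof uses the idea, familiar from \cite{ES}, that principal minors determine a symmetric matrix up to signs.

\begin{proposition}\label{prop:unique}
Let $U,\tilde U$ be extremal subspaces with $D(U)=D(\tilde U)$. Then $\tilde U$ is a scalar multiple of $U$. If both are Lagrangian, then $\tilde U=U$.
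\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sym}, we may assume that both are Lagrangian and are graphs. Since $\sigma F=F$ and $F$ has degree one in $y_0$,
$$
\bar F^r=F(Y^q,Y^r,\ldots,Y^{r^{n-1}})=\bar F+(Y^q-Y)\bar F'.
$$
All multiplicities in $\bar F=E_0$ are $1$ modulo $p$. Therefore
$$
\bar F^{r-1}=1+(Y^q-Y)\sum_{w(m)>0}\frac1{Y-m},
$$
and $D(U)$ determines the monic polynomial $\bar F$, and hence $F$.

Now $G_{ii}=\partial_iF/F$ and $G_{ij}^2=-\partial_jG_{ii}$. So the matrix $\tilde G$ of $\tilde U$ satisfies $\tilde G_{ij}=\epsilon_{ij}G_{ij}$, with $\epsilon_{ij}=\pm1$ and $\epsilon_{ii}=1$. By \eqref{eq:der}, $\epsilon_{ij}=\epsilon_{ik}\epsilon_{kj}$, and applying $\sigma$ gives $\epsilon_{i+1,j+1}=\epsilon_{ij}$. Hence $\epsilon_{01}^n=1$. As $n$ is odd, every $\epsilon_{ij}$ equals $1$, and $\tilde U=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
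Let $X=X_U$. The set $\{c:cU\subset U\}$ is a proper subfield of $\F_q$ containing $\F_r$, so it equals $\F_r$. The first statement now follows from Proposition~\ref{prop:unique}.

A non-canonical clique containing $0$ shares a nonzero vector with every maximum clique containing $0$. This is clear for canonical cliques, and it follows from Lemma~\ref{lem:lag} for the others. So the canonical cliques are exactly the maximum cliques which meet another maximum clique in a single vertex. Consequently, an isomorphism $\varphi$ between extremal graphs preserves canonical cliques and their parallelism.

Suppose that $\varphi(0)=0$. After composing with linear maps, we may assume that the lines $x=0$, $y=0$ and $y=x$ are canonical cliques fixed by $\varphi$. Then $\varphi(x,y)=(\theta(x),\theta(y))$ for a permutation $\theta$ of $\F_q$, and we can rescale so that $\theta(1)=1$. The line $y=x+c$ is mapped to $y=x+\theta(c)$, so $\theta$ is additive. If $y=mx$ is a canonical clique, then $\theta(mx)=\theta(m)\theta(x)$ for all $x$. The elements $m$ satisfying this identity form a subfield of order at least $r^{n-1}>r$, which must be $\F_q$. Thus $\varphi$ is semilinear.

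Next, count the ordered pairs of $\F_q$-independent vectors $u,u'$ such that $\{0,u,u'\}$ is a triangle of $X$. Choosing the three directions and then $u$, we get $(r^{n-1}+1)r^{n-1}(r^{n-1}-1)(q-1)$ pairs. At most $[n](q-1)(q-r)$ of them lie in a maximum clique containing $0$. Since $r^{n-2}(r^{n-1}+1)>[n]$, some triangle lies in no maximum clique.

Finally, the largest weight in $U(t,\lambda)$ is $n-t$, since the weights of two directions add up to at most $n$. By the first two statements, it is an invariant of the graph. So for $n\geq5$, the cases $t=1$ and $t=2$ give non-isomorphic extremal graphs. The remaining cases of the last statement are in \cite{GY}.
\end{proof}

\section{Extremal graphs of polynomial type}\label{sec:poly}

In the first two subsections, $n\geq5$ and $U$ is an extremal subspace with symmetric Dickson matrix $A$.

\subsection{Cuts of small rank}

Since $A$ is symmetric, $\kappa(J)=\kappa(J^c)$. As usual for cut-rank \cite{OS}, we also have
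\begin{equation}\label{eq:sub}
\kappa(J\cap J')+\kappa(J\cup J')\leq\kappa(J)+\kappa(J').
\end{equation}

\begin{lemma}\label{lem:AP}
If $\kappa(J)\leq k$ for an arithmetic progression $J$ of length $k+1$, then no weight $w$ satisfies $k<w<n-k$.
\end{lemma}

\begin{proof}
There is a vector $v\neq0$ such that $v$ and $Av$ are both supported on $J$. Suppose that $w(m)>k$. The vector $M(\vec m)v$ is supported on $J$ and orthogonal to $\vec S_m$, so it is zero by Lemma~\ref{lem:moore}. Thus $v\in\vec S_m$. As $v$ vanishes on the progression $J^c$, the same lemma gives $w(m)>n-k-1$.
\end{proof}

\begin{lemma}\label{lem:conn}
Suppose that no direction has weight $n-1$.\\
{\rm (1)} If $2\leq|J|\leq n-2$, then $\kappa(J)\geq2$.\\
{\rm (2)} Let $n\geq7$. If $M[R,C]=0$ for every partition of $\{n-6,\ldots,n-1\}$ into triples $R,C$, then $\kappa(J)\leq2$ for all $J$.
\end{lemma}

\begin{proof}
(1) We use the standard argument with atoms. Let $J$ be a smallest counterexample, so $|J|<n/2$ and $\kappa(J)=1$. Let $J'\neq J$ be a translate of $J$ meeting $J$. Apply \eqref{eq:sub} to $J,J'$ and to $J,(J')^c$. By Lemma~\ref{lem:link}(2), $\kappa(J\cap J')=\kappa(J\setminus J')=1$. By minimality both sets are singletons, so $|J|=2$. Lemma~\ref{lem:AP} now shows that all weights are at most $1$, contradicting $e_1>0$.

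(2) The family $\mathcal F=\{J:\kappa(J)\leq2\}$ contains all sets of size at most $2$, and it is closed under translations and complements. By (1) and \eqref{eq:sub}, it contains the union of two members with at least two common elements. Dually, it contains the intersection of two members with at least two common non-elements.

Say that $\mathcal F$ \emph{shatters} $W$ if every subset of $W$ is the trace $J\cap W$ of some $J\in\mathcal F$. By the hypothesis and Lemma~\ref{lem:link}(1), $\mathcal F$ shatters any six consecutive indices. Suppose that it shatters any $s$ consecutive indices, where $6\leq s<n$. It suffices to show that it shatters $W=\{0,\ldots,s\}$. Let $\mathcal P$ be the family of traces on $W$, and put $I=\{1,\ldots,s-1\}$.

Let $Z\subset I$ be a triple. Intersect two members of $\mathcal F$ having trace $Z$ on $W\setminus\{s\}$ and on $W\setminus\{0\}$, respectively. This is allowed since $|I\setminus Z|\geq2$, and it shows that $Z\in\mathcal P$. Taking unions and complements, we find that $Z$ and $Z\cup\{0,s\}$ lie in $\mathcal P$ for every $Z\subset I$.

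Now take $J\in\mathcal F$ with exactly three elements in $\{0,\ldots,s-1\}$. Since $n$ is prime, there is a least $i\geq0$ such that exactly one of $i,i+s$ lies in $J$. Then $J$ has exactly three elements in $\{i,\ldots,i+s-1\}$. After translating, and complementing if necessary, we obtain a member of $\mathcal P$ which contains $0$ and two elements $a,b\in I$, and which misses $s$ and three elements of $I$. Intersecting it with $\{0,s,a,b\}$ gives $\{0,a,b\}\in\mathcal P$. For any other $c\in I$,
$$
\{0,a,c\}=\big(\{0,a,b\}\cup\{a,b,c\}\big)\cap\{0,s,a,c\}\in\mathcal P.
$$
Repeating this exchange, we get $\{0\}\cup Z\in\mathcal P$ for every pair $Z\subset I$, and then for every $Z\subset I$ by taking unions. Complements give the sets $\{s\}\cup Z$.
\end{proof}

\subsection{Two minors and a cross-ratio}

Write $a,b,c,d$ for the indices $n-4,n-3,n-2,n-1$, and put
$$
\alpha=M[\{a,b\},\{c,d\}],\qquad \beta=M[\{a,c\},\{b,d\}].
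$$
Both $\bar\alpha$ and $\bar\beta$ are multiples of $E_2$ of degree at most $[n-4]$. If no direction has weight $n-1$, then $\alpha,\beta\neq0$ by Lemmas~\ref{lem:link}(1) and \ref{lem:conn}(1).

\begin{proposition}\label{prop:cross}
If $\alpha,\beta$ are linearly dependent over $\F_q$, then $U$ is of polynomial type. In particular, this is the case if $e_2\geq[n-4]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kron}, we may assume that no direction has weight $n-1$. Then $\alpha/\beta$ is a nonzero constant and $e_2\leq[n-4]$. The number of directions of weight $2$ is
$$
N_2-N_3\geq e_1-re_2-e_2\geq r^{n-3}+1-[n-4]>[n-4].
$$
Let $w(m)=2$, and write $S_m=\langle x,\lambda x\rangle_{\F_r}$. By \eqref{eq:adj},
$$
\frac{\alpha}{\beta}=\frac{(\lambda_b-\lambda_a)(\lambda_d-\lambda_c)}{(\lambda_c-\lambda_a)(\lambda_d-\lambda_b)}.
$$
So if $\lambda'$ arises from another direction of weight $2$, some $g\in\PGL(2,q)$ maps $\lambda_i$ to $\lambda'_i$ for $i=a,b,c,d$. The Frobenius conjugate of $g$ agrees with $g$ at $\lambda_b,\lambda_c,\lambda_d$, and hence $g\in\PGL(2,r)$. After changing bases of the spaces $S_m$, we can therefore use the same $\lambda$ for all directions of weight $2$.

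Thus $U\cap\lambda^{-1}U$ has nonzero vectors in more than $[n-4]$ directions, so its dimension is at least $n-3$. The dimension is odd by Lemma~\ref{lem:lag}, and Lemma~\ref{lem:kron} completes the proof.
\end{proof}

\begin{proposition}\label{prop:w3}
If $U$ is not of polynomial type, then $n\geq7$ and some direction has weight $3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cross}, $e_2<[n-4]$. This contradicts \eqref{eq:tau} if $n=5$. It also shows that all weights are less than $n-2$, while \eqref{eq:tau} provides a weight of at least $3$. By Lemma~\ref{lem:AP}, $\kappa(\{0,1,2\})=3$. So one of the minors in Lemma~\ref{lem:conn}(2) is nonzero, and $e_3\leq[n-6]$ by \eqref{eq:deg} and Lemma~\ref{lem:div}.

We have $(r+1)\tau(w)\leq(r^2+1)[w-3]$ for all $w\geq4$. This is clear for $w=4$, and for $w\geq5$ the left side is at most $[w-1]=r^2[w-3]+r+1$. If no weight equals $3$, then \eqref{eq:tau} gives
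$$
[n-3]\leq(r^2+1)e_3<r^3[n-6]<[n-3],
$$
which is absurd.
\end{proof}

\begin{proposition}\label{prop:r3}
If $r\geq3$, then $U$ is of polynomial type.
\end{proposition}

\begin{proof}
Suppose not. Let $e=n-5$ and $\Delta=\alpha\,\partial_e\beta-\beta\,\partial_e\alpha$. This polynomial involves only $y_0,\ldots,y_{n-6}$, with degree at most $2$ in each. Moreover, $E_2$ divides $\bar\Delta$, while
\begin{equation}\label{eq:key}
\deg\bar\Delta\leq2[n-5]<r^{n-5}\leq e_2
\end{equation}
by \eqref{eq:tau}. Hence $\bar\Delta=0$, and $\Delta=0$ since $r\geq3$. Write $\alpha=h\alpha_1$ and $\beta=h\beta_1$, with $\alpha_1,\beta_1$ coprime. Then $\alpha_1$ and $\beta_1$ do not involve $y_e$. They also involve no variable of $h$, since $\alpha$ and $\beta$ have degree at most one in each variable.

By Proposition~\ref{prop:w3}, there is $m$ with $w(m)=3$. Let $s_1,s_2,s_3$ be a basis of $S_m$, and put $p_j=(s_1^{r^j},s_2^{r^j},s_3^{r^j})$ and $(ijk)=\det(p_i,p_j,p_k)$. We view the $p_j$ as points of $\PG(2,q)$. By Lemma~\ref{lem:moore}, three of them with indices in arithmetic progression are never collinear. In particular, they are distinct. By \eqref{eq:adj}, there is $\theta\neq0$ such that
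\begin{equation}\label{eq:grad}
\partial_j\alpha(\vec m)=\theta\,(jab)(jcd),\qquad \partial_j\beta(\vec m)=\theta\,(jac)(jbd)\qquad(0\leq j\leq e).
\end{equation}

We claim that $h(\vec m)=0$. Otherwise $\alpha_1$ and $\beta_1$ vanish at $\vec m$, and so do $\partial_e\alpha$ and $\partial_e\beta$. As $(eab)$ and $(ebd)$ are nonzero, \eqref{eq:grad} gives $(ecd)=(eac)=0$. The line $p_ep_c$ then equals its Frobenius image $p_ap_d$. So it contains every $p_j$, a contradiction.

It follows that the gradients of $\alpha$ and $\beta$ at $\vec m$ are both multiples of the gradient of $h$. By \eqref{eq:grad}, all the points $p_j$ lie on a conic of the pencil spanned by the line pairs $p_ap_b\cup p_cp_d$ and $p_ap_c\cup p_bp_d$. These pairs are different, because $p_a,p_b,p_c$ and $p_b,p_c,p_d$ are non-collinear triples.

This conic is irreducible. Otherwise one of its lines contains at least three of the $p_j$, and then each conjugate of this line is a component of the conic. Since $n$ is odd, the line is fixed by the Frobenius map and contains every $p_j$, again a contradiction.

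Hence no three of the $p_j$ are collinear, and $\partial_j\alpha(\vec m)\neq0$ for $0\leq j\leq e$. So $h$ involves all of $y_0,\ldots,y_e$, and $\alpha_1,\beta_1$ are constants. This contradicts Proposition~\ref{prop:cross}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

If $n=3$, then $e_1=1$, so some direction has weight $2$ and Lemma~\ref{lem:kron} applies. Together with Propositions~\ref{prop:sym}, \ref{prop:w3} and \ref{prop:r3}, this proves the last statement of the theorem.

By Proposition~\ref{prop:unique}, the $\PGL(2,q)$-orbits of extremal direction sets correspond to the $\GL(2,q)$-orbits of extremal subspaces. We have seen that $t$ is an invariant of $U(t,\lambda)$, and that $t=1$ gives a single orbit. Let $t\geq2$. We claim that $U(t,\lambda)$ and $U(t,\lambda')$ are in the same orbit if and only if $\lambda'\in\PGL(2,r)\lambda$.

If $\lambda'=(a\lambda+b)/(c\lambda+d)$ with coefficients in $\F_r$, then $V_k(\lambda')=(c\lambda+d)^{1-k}V_k(\lambda)$, which gives one implication. Conversely, write the vectors of $U(t,\lambda)$ as $(f_1(\lambda),f_2(\lambda))$, where $f_1,f_2$ are polynomials over $\F_r$ of degree less than $t$ and $n-t$, respectively. The determinant of two such pairs has degree at most $n-2$, so it vanishes at $\lambda$ only if it is zero. Hence the vectors in a direction of weight $w$ are $h(\lambda)v$, with $v$ fixed and $\deg h<w$. So every direction of weight $2$ determines the orbit $\PGL(2,r)\lambda$. As $\langle(\lambda^{t-2},1)\rangle$ has weight $2$, the claim follows. With Theorem~\ref{thm:cliques}, this gives the number of isomorphism classes.

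Next, let $U=U(t,\lambda)$ with $t\geq1$. Its stabilizer in $\GL(2,q)$ preserves the spaces \eqref{eq:Ui}, and in particular
$$
U_{n-t-1}=\{0\}\times\F_r\qquad\text{and}\qquad U_{t-1}=\F_r\times V_{n-2t+1}(\lambda).
$$
It therefore consists of maps $(x,y)\mapsto(ax,by+vx)$ with $a,b\in\F_r^*$ and $v\in V_{n-2t+1}(\lambda)$, and all these maps do preserve $U$. So the stabilizer of $D(U)$ in $\PGL(2,q)$ has order $(r-1)r^{n-2t+1}$, and its orbit has size $(q^2-1)r^{2t-1}/(r-1)$. Since $n$ is odd, $\PGL(2,r)$ acts freely on $\F_q\setminus\F_r$. The number of graphs of polynomial type is thus
$$
\frac{q^2-1}{r-1}\Bigg(r+\frac{q-r}{r^3-r}\sum_{t=2}^{(n-1)/2}r^{2t-1}\Bigg),
$$
and the sum equals $(q-r^3)/(r^2-1)$. \qed

\section{A sporadic graph induced by an elliptic curve}\label{sec:sporadic}

In this section, $r=2$, $n=7$ and $q=128$. We call a Lagrangian subspace \emph{sporadic} if it is extremal and not of polynomial type.

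\begin{lemma}\label{lem:five}
A Lagrangian subspace $U$ is sporadic if and only if at least five directions have weight $3$. In that case $D(U)$ consists of $5$, $16$ and $44$ directions of weight $3$, $2$ and $1$, respectively.
\end{lemma}

\begin{proof}
Let $U$ be sporadic. Then $e_2<7$ by Proposition~\ref{prop:cross}, so all weights are at most $4$. By \eqref{eq:tau}, exactly five directions have weight $3$ or $4$. A direction of weight $4$ would give $e_2\geq3+4$, so all five have weight $3$. The other numbers follow from $e_1=31$ and $|D(U)|=65$.

Conversely, suppose that five directions have weight $3$. Then \eqref{eq:gauss} gives $|D(U)|\leq85-4\cdot5=65$. By Lemma~\ref{lem:dir} equality holds, so $U$ is extremal and no other direction has weight above $2$. But a subspace of polynomial type has a direction of weight $n-t\geq4$.
\end{proof}

\subsection{Nets of quadrics}

Let $W\subset\F_q$ be a $4$-dimensional $\F_2$-subspace, and let $B$ be a symmetric bilinear form on $W$. Put
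$$
U(W,B)=\{(x,y)\in W\times\F_q:\ \Tr(yx')=B(x,x')\text{ for all }x'\in W\}.
$$
These are exactly the Lagrangian subspaces in which $\langle(0,1)\rangle$ has weight $3$. The weight of $\langle(1,m)\rangle$ is the corank of $B-T_m$, where $T_m(x,x')=\Tr(mxx')$. If $m\neq0$, then $T_m\neq0$, since $mW$ is too large to lie in the $3$-dimensional space $W^\perp$. So the forms $T_m$ make up a $7$-dimensional subspace of the $10$-dimensional space of symmetric forms on $W$.

The dual of the latter space is $\Sym^2W$, the space of quadratic forms on $\mathbb P^3=\mathbb P(W^*)$. The inclusion $W\subset\F_q$ defines a point $\xi\in\mathbb P^3(\F_q)$ whose seven conjugates span $\mathbb P^3$. The annihilator of the forms $T_m$ is the $3$-dimensional space $\mathcal N$ of quadratic forms over $\F_2$ vanishing at $\xi$. Hence $B$ defines a linear functional $b$ on $\mathcal N$, and $b$ determines $B$ up to adding some $T_m$.

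The symmetric forms of rank one are $\ell\otimes\ell$ with $\ell\in\mathbb P^3(\F_2)$. Therefore the directions $\langle(1,m)\rangle$ of weight $3$ correspond bijectively to the points $\ell\in\mathbb P^3(\F_2)$ such that
\begin{equation}\label{eq:ell}
Q(\ell)=b(Q)\qquad\text{for all }Q\in\mathcal N.
\end{equation}

\begin{example}\label{ex:128}
Let $\omega\in\F_{128}$ satisfy $\omega^7=\omega^3+1$, and let $W$ have the basis
$$
z_0=1,\qquad z_1=\omega,\qquad z_2=\omega^2,\qquad z_3=\omega^4/(\omega+1).
$$
Since $z_3^2+z_3=\omega^3+\omega$, the space $\mathcal N$ is spanned by
$$
Q_1=z_0z_2+z_1^2,\qquad Q_2=z_3^2+z_0z_3+z_1z_2+z_0z_1,\qquad Q_3=z_2^2+z_1z_3+z_0z_3.
$$
At each of the four points
$$
(0,0,1,0),\quad(1,0,0,1),\quad(1,1,1,0),\quad(1,1,1,1),
$$
we have $(Q_1,Q_2,Q_3)=(0,0,1)$. Let $\ell(x)$ be the coefficient of $z_2$ in $x\in W$, and let $U^*=U(W,\ell\otimes\ell)$. Then $U^*$ has five directions of weight $3$, so it is sporadic by Lemma~\ref{lem:five}. We define $X^*=X_{U^*}$.
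\end{example}

\begin{proposition}\label{prop:curve}
The subspace $U(W,B)$ is sporadic if and only if $b\neq0$ and the quadrics in $\ker b$ intersect in a smooth curve of genus one with five $\F_2$-points.
\end{proposition}

\begin{proof}
If $b=0$, then some direction has weight $4$, and $U(W,B)$ is not sporadic. So let $b\neq0$. Let $\mathcal C$ be the intersection of the quadrics in $\ker b$, and choose $Q_3\in\mathcal N$ with $b(Q_3)=1$. The solutions of \eqref{eq:ell} are the $\F_2$-points of $\mathcal C$ at which $Q_3\neq0$.

Suppose that a variety over $\F_2$ contains $\xi$ and has at most four geometric components. The twelfth power of the Frobenius map fixes each component and permutes the seven conjugates of $\xi$ cyclically. So a component through $\xi$ contains all seven conjugates, and it spans $\mathbb P^3$. It follows that every nonzero quadric in $\mathcal N$ is geometrically integral. Hence $\mathcal C$ is a curve of degree $4$ and arithmetic genus one. It also follows that $\mathcal C$ is either geometrically integral or the union of a line and a twisted cubic through all conjugates of $\xi$.

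In the second case, $Q_3$ vanishes at seven points of the cubic, and hence on the whole cubic. So all solutions of \eqref{eq:ell} lie on the line, and there are at most three.

In the first case, $Q_3$ cuts $\mathcal C$ in a subscheme of length $8$. This consists of the conjugates of $\xi$ and one further point, which must be rational. So \eqref{eq:ell} has $|\mathcal C(\F_2)|-1$ solutions. If $\mathcal C$ is singular, then it has one singular point and its normalization is $\mathbb P^1$, so $|\mathcal C(\F_2)|\leq4$. If it is smooth, then $|\mathcal C(\F_2)|\leq5$ by Hasse's bound. The result now follows from Lemma~\ref{lem:five}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:128}}

We use standard facts on elliptic curves; see \cite{Sil}. Up to isomorphism, the only curve of genus one over $\F_2$ with five rational points is $\mathcal C\colon y^2+y=x^3+x$. Its Frobenius eigenvalues are $-1\pm i$, so $|\mathcal C(\F_{128})|=145$, and there are $140$ points of degree $7$. Its group $\Gamma$ of $\F_2$-automorphisms has order $20$. It is generated by the five translations and the four maps $(x,y)\mapsto(x+s,y+sx+t)$ with $s,t\in\F_2$.

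The group $\Gamma\times\Aut\F_q$ acts freely on these $140$ points. Indeed, if $(\gamma,\phi)$ fixes one of them, then taking twentieth powers gives $\phi=1$. Then $\gamma$ fixes seven conjugate points, whereas a nontrivial automorphism of $\mathcal C$ has at most four fixed points. As the group has order $140$, the action is also transitive.

Consider the \emph{marked pairs} $(U,P)$, where $U$ is sporadic and $P$ is a direction of weight $3$. We can move $P$ to $\langle(0,1)\rangle$ by $\SL(2,q)$. The stabilizer of this direction acts on the pairs $(W,B)$ by scaling $W$ and by adding forms $T_m$ to $B$. This action is free, since $cW=W$ forces $c=1$, and $T_m=0$ forces $m=0$.

By Proposition~\ref{prop:curve}, an $\SL(2,q)$-orbit of marked pairs determines a triple $(\mathcal C,\mathcal L,\xi)$ up to isomorphism, where $\mathcal L$ is the line bundle of degree $4$ giving the embedding and $\xi$ is a point of degree $7$. Conversely, each such $\mathcal L$ embeds $\mathcal C$ in $\mathbb P^3$ as the base curve of a pencil of quadrics. No rational plane contains $\xi$, so $\xi$ determines $W$ up to scaling, and the pencil determines $b$. We thus have a bijection, and it commutes with $\Aut\F_q$.

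There are five choices for $\mathcal L$. So the marked pairs form $5\cdot140/20=35$ orbits under $\SL(2,q)$, and five orbits under $\SL(2,q)\rtimes\Aut\F_q$. Since $q$ is even, these groups are $\PGL(2,q)$ and $\PGaL(2,q)$.

The stabilizer in $\SL(2,q)$ of a sporadic subspace acts freely on its five directions of weight $3$. It is trivial, because $5$ does not divide $q^3-q=127\cdot128\cdot129$. Hence there are $7(q^3-q)$ sporadic subspaces. The stabilizer in $\PGaL(2,q)$ has order dividing $7$, so it fixes each of the five directions. Thus every $\PGaL(2,q)$-orbit of sporadic subspaces accounts for five orbits of marked pairs, and there is only one such orbit. It is regular, since $|\PGaL(2,q)|=7(q^3-q)$.

By Propositions~\ref{prop:sym} and \ref{prop:unique}, the sporadic subspaces correspond bijectively to the extremal graphs which are not of polynomial type. So there are $7(q^3-q)$ such graphs, all isomorphic to $X^*$. The intersection numbers are given by Lemma~\ref{lem:five}. By Theorem~\ref{thm:cliques}, $X^*$ is not isomorphic to a graph of polynomial type, and its automorphisms are as stated.

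Finally, the group generated by $\PGL(2,2)$ and $\Aut\F_q$ has order $42$ and acts freely on $\F_q\setminus\F_2$. So $\nu=3$, and Theorem~\ref{thm:class} gives seven isomorphism classes of polynomial type. \qed

\section{A further problem}\label{sec:problem}

The hypothesis $r\geq3$ was used only in Proposition~\ref{prop:r3}, where \eqref{eq:key} and the deduction of $\Delta=0$ from $\bar\Delta=0$ both depend on it. Theorem~\ref{thm:128} shows that it cannot simply be dropped. For $q=2^n$ with $n\geq11$ prime, Theorem~\ref{thm:cliques} and the enumeration in Theorem~\ref{thm:class} still apply. By Propositions~\ref{prop:cross} and \ref{prop:w3}, an extremal subspace not of polynomial type would have a direction of weight $3$, and more than $2^{n-3}+1$ directions of weight at least $2$. We do not know whether such a subspace exists.

\begin{problem}
Let $q=2^n$, where $n\geq11$ is a prime. Is every extremal Peisert-type graph of order $q^2$ of polynomial type?
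\end{problem}

\end{document}
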